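\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{ex}[dfn]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ha}{\hat{a}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\feas}{\mathtt{FEAS}}
\newcommand{\fqp}{\feas_{\Q_{\mathrm{primes}}}}
\newcommand{\qed}{\ $\blacksquare$\medskip}
\newcommand{\dia}{\ $\diamond$}
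\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}
\title{$p$-adic Feasibility Beyond the Simplex:\\ Circuits and Spread Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every fixed prime $p$, detecting $p$-adic rational roots of
honest $n$-variate $(n+2)$-nomials is $\np$-complete, and is in $\pp$ when $n$
is fixed too. Avenda\~no, Ibrahim, Rojas, and Rusek had conjectured membership
in $\np$ for fixed $n$ and $p$. With $p$ part of the input, we obtain
membership in $\np$ for all honest $(n+k)$-nomials in which any $k+3$ exponent
vectors are affinely independent, and for supports in general position with up
to $\frac18 n\log\log n$ points. None of these results restricts the
coefficients. Finally, for arbitrary supports in any number of variables, we
obtain membership in $\np$ outside a set of coefficients of density $0$, with a
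density estimate depending only on the logarithm of the degree.
\end{abstract}

\section{Introduction}
Over the real numbers, a polynomial whose exponent vectors satisfy at most one
affine relation can be tested for roots in polynomial time, once the number of
variables is fixed \cite{brs}. We prove the $p$-adic counterpart of this fact.
We also show that succinct certificates for $p$-adic roots exist for much
larger supports, because forms in many variables always have $p$-adic zeros.

\begin{dfn}
Let $\cL$ be the set of nonzero Laurent polynomials
$f=\sum_{i=1}^m c_ix^{a_i}$, in any number $n$ of variables, with
$c_i\in\Z\setminus\{0\}$ and distinct $a_i\in\Z^n$. The {\em support} of $f$ is
$\{a_1,\ldots,a_m\}$, and
\[ \size(f):=\sum_{i=1}^m\log_2\bigl[(2+|c_i|)(2+|a_{1,i}|)\cdots
(2+|a_{n,i}|)\bigr]. \]
We write $f\in\cF^*_{n,m}$, and call $f$ an {\em honest $n$-variate
$m$-nomial}, if its support affinely spans $\R^n$.

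The problem $\feas_{\Q_p}$ asks whether $f$ has a root in $\Q_p^n$. (A variable
occurring with a negative exponent may not vanish.) In the problem $\fqp$, the
prime $p$ is also an input, written in binary and ranging over the set $\Pro$
of all primes. A family in parentheses means that inputs are assumed to come
from that family.\dia
\end{dfn}

This is the setting of \cite{airr}. We need two further invariants.

\begin{dfn}
Let $k(f)$ be $m$ minus the dimension of the affine span of the support. Let
$g(f)$ be the largest $g$ such that every set of at most $g$ points of the
support is affinely independent, with $g(f):=\infty$ when $k(f)=1$. We call $f$
{\em spread} if
\[ g(f)\geq k(f)+3 \qquad\text{or}\qquad
m\leq \tfrac18\, g(f)\log_2\log_2 g(f), \]
and we let $\cS$ be the set of spread polynomials.\dia
\end{dfn}

An honest $(n+k)$-nomial has $k(f)=k$. So $\cS$ contains all honest
$(n+1)$-nomials, and all honest $(n+k)$-nomials in which any $k+3$ exponent
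vectors are affinely independent. For $n\geq2$ it also contains every
$f\in\cF^*_{n,m}$ with support in general position and
$m\leq\max\{2n-2,\frac18n\log_2\log_2n\}$.

\begin{thm}\label{thm:main}\mbox{}
\begin{enumerate}
\item[{\bf 1.}] For every fixed prime $p$, the problem
$\feas_{\Q_p}\bigl(\bigcup_{n}\cF^*_{n,n+2}\bigr)$ is $\np$-complete. More
generally, if $k(f)\leq2$ then the existence of a root in $\Q_p^n$ has a
certificate checkable in time $(p+\size(f))^{O(1)}$.
\item[{\bf 2.}] There is a set $\cE\subset\cL\times\Pro$ such that
$\fqp((\cL\times\Pro)\setminus\cE)\in\np$, and $\cE$ is small in the following
sense. Take any $m$-point support in $[-d,d]^n$ with $d\geq2$, any integer $H$,
and any prime $p\leq H$. Then the fraction of coefficient vectors in
$\{\pm1,\ldots,\pm H\}^m$ with $(f,p)\in\cE$ is at most
\[ (mn\log_2(dH))^{O(n)}\big/\sqrt H. \]
\item[{\bf 3.}] $\fqp(\cS\times\Pro)\in\np$. This problem is $\np$-hard already
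for each fixed $p$.
\item[{\bf 4.}] For fixed $n$, the existence of a root in $\Q_p^n$ can be
decided in deterministic time $(p+\size(f))^{O_n(1)}$ whenever $k(f)\leq2$, or
$(f,p)\notin\cE$, or $f\in\cS$. In particular,
$\feas_{\Q_p}(\cF^*_{n,n+1}\cup\cF^*_{n,n+2})\in\pp$ for all fixed $n$ and $p$.
\end{enumerate}
\end{thm}

Assertions (1), (2), and (3) respectively extend Assertions (1), (2), and (3a)
of the main theorem of Avenda\~no, Ibrahim, Rojas, and Rusek
\cite[Thm.~1.2]{airr}. (We use the numbering of their arXiv version.)

Their Assertion (1) is $\np$-membership for $\cF^*_{1,3}$ and fixed $p$, and
their Conjecture 3 asks for the same for $\cF^*_{n,n+2}$ with $n$ fixed. We
prove the conjecture in two stronger forms: $n$ may vary, and for fixed $n$ the
problem is in $\pp$. Rojas and Zhu \cite{rz} had placed univariate trinomials
in $\pp$ for fixed $p$, and noted that polynomial time was open even for
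bivariate trinomials. Assertion (4) answers that question too.

Assertion (2) of \cite{airr} concerns one variable, and the accompanying
density estimate, for coprime exponents, is non-trivial only when $H$ exceeds
the degree. For fixed $n$, ours is non-trivial once $H$ exceeds a power of
$m\log d$, and it holds for each prime separately. Their Assertion (3a) treats
$n+1$ terms, whereas $\cS$ allows a number of terms superlinear in $n$.

One new obstacle is that approximate roots of arbitrarily high precision need
not indicate a root, already for $(n+2)$-nomials.

\begin{ex}\label{ex:pyr}
The polynomial $f=1-2x_1+x_1^2-px_2^{-2}$ lies in $\cF^*_{2,4}$ and satisfies
$f(1,p^{-N})=-p^{2N+1}$ for all $N$. Yet $f$ has no root in $\Q_p^2$, since $p$
is not a square.\dia
\end{ex}

\subsection{Related Work and the Main Ideas}
Hensel's Lemma certifies any root at which the gradient is not too small, so
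the difficulty lies at nearly singular points. For spread $f$ we show that such
a point {\em forces} a root to exist. If $g(f)\geq k(f)+3$, this is because the
Hessian has rank at least $4$. For larger supports we use higher Taylor terms
and the diagonalization method of Brauer \cite{brauer}, in the quantitative
form due to Leep and Schmidt \cite{ls} and Wooley \cite{wooley}. The principle
that forms of high rank have many $p$-adic zeros is developed in \cite{bds}.

When $k(f)=2$, this leaves only affine relations among at most $5$ exponent
vectors. We then apply Yu's bound for $p$-adic logarithmic forms to the circuit
discriminant \cite[Ch.~9]{gkz}, as \cite{airr} does for trinomials and as
\cite{brs} does with real logarithms. Having only boundedly many logarithms is
what allows $n$ to vary.

The count behind Assertion (2) is modelled on the Horn--Kapranov
parametrization of discriminants \cite{kap}. For Assertion (4) we must solve
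congruences in a fixed number of variables. Chakrabarti and Saxena \cite{cs}
give an efficient method for bounded degree. Our degrees are unbounded, so we
include an argument adapted from the projection method of Collins
\cite{collins}.

\subsection{Future Directions}
We do not obtain $\np$-membership for all $f$ with $k(f)=3$, a class that
includes univariate tetranomials. Nor do we replace $p$ by $\log p$ in
Assertion (1). The only reason for the latter is the factor $p$ in Theorem
\ref{thm:yu} below, which we need just for relations among $3$, $4$, or $5$
points. The univariate hardness results of \cite{airr} are not improved here.

\medskip
Sections \ref{sec:back} and \ref{sec:terms} set up our tools. Assertions (3),
(1), (2), and (4) are then proved in Sections \ref{sec:spread},
\ref{sec:circ}, \ref{sec:gen}, and \ref{sec:arcs}, respectively.

\section{$p$-adic Background}\label{sec:back}
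We write $\ord$ and $|\cdot|_p$ for the $p$-adic valuation and norm. The
valuation of a vector is the least valuation of its entries, and a vector is
{\em primitive} if its valuation is $0$. Standard basis vectors are written
$\epsilon_i$. The ring $\Z_p\langle t\rangle$ consists of the power series over
$\Z_p$ whose coefficients tend to $0$.

For every $p$, the maps $\exp$ and $\log$ are inverse isometries between
$p^2\Z_p$ and $1+p^2\Z_p$, we have $\exp(p^2t)\in\Z_p\langle t\rangle$, and all
elements of $1+p^3\Z_p$ are squares. Let $\cO$ be the closed unit disc of
$\C_p$. A series converging on $\cO$ has no zero there iff its constant term
has larger norm than each of its other coefficients. In that case its norm is
constant on $\cO$.

\begin{lemma}[Hensel's Lemma]
{\rm\cite[Ch.~III, \S4]{bour}} Let
$\Psi\in\Z_p\langle t_1,\ldots,t_r\rangle^r$, and suppose its Jacobian
determinant has valuation $e$ at $t^0\in\Z_p^r$. If $\ord\Psi(t^0)>2e$, then
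$\Psi$ has a zero $t\in\Z_p^r$ with $\ord(t-t^0)\geq\ord\Psi(t^0)-e$.\qed
\end{lemma}

For one series in several variables, we apply this after fixing all variables
but one.

\begin{thm}\label{thm:forms}
{\rm (a) \cite[Ch.~III--IV]{serre}} A non-degenerate quadratic form over $\Q_p$
takes every value in $\Q_p$ if it has a non-trivial zero or has at least $4$
variables. For a rational form in at most $3$ variables, whether a given
rational number is a value over $\Q_p$ can be decided in polynomial time using
Legendre and Hilbert symbols.

{\rm (b) \cite{dl}} A diagonal form of degree $d$ over $\Q_p$ in more than
$d^2$ variables has a non-trivial zero.\qed
\end{thm}

We use only the following coarse form of Yu's estimate.

\begin{thm}\label{thm:yu}
{\rm\cite{yu}} For each $r$ there is an effective constant $C_r$ with the
following property. Let $h\geq2$, and let $\alpha_i,\beta_i$ $(1\leq i\leq r)$
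be nonzero integers of absolute value at most $2^h$. If
$\Gamma:=\prod\alpha_i^{\beta_i}\neq1$, then
$\ord(\Gamma-1)<C_r\,p\,h^{r+2}$.\qed
\end{thm}

The last result is due to Dwork and Robba \cite{dr} and Dwork and van der
Poorten \cite{dp}. See \cite[Sec.~4]{bb} for this formulation, with a slightly
better radius.

\begin{thm}\label{thm:dr}
Let $F\in\C_p[t,w]$ have degree $d\geq1$ in $w$, and suppose the $w$-resultant
of $F$ and $\partial F/\partial w$ has no zero in $\cO$. Then every
$\theta\in\C_p[[t]]$ with $F(t,\theta(t))=0$ converges for
$|t|_p<1/(pd)$.\qed
\end{thm}

\section{Term Vectors and Succinct Certificates}\label{sec:terms}
A {\em restriction} of $f$ is a sub-sum obtained by setting to $0$ some
variables (possibly none) that do not occur with negative exponents. Call a
root in $(\Q_p^*)^n$ a {\em toric root}. Then $f$ has a root in $\Q_p^n$ iff
some restriction is identically zero or has a toric root. Passing to a nonzero
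restriction does not increase $m$ or $k(f)$, and does not decrease $g(f)$.
A certificate can name the restriction, and for fixed $n$ we can try all of
them. So it will suffice to detect toric roots.

Put $\ha_i:=(1,a_i)$ and let $A$ be the matrix with rows $\ha_1,\ldots,\ha_m$.
Call $I\subseteq\{1,\ldots,m\}$ {\em independent} if the corresponding rows are
linearly independent. Set
\[ S:=\lceil\size(f)\rceil,\qquad
\sigma:=\Bigl\lceil\sum_i\log_2\|\ha_i\|_1\Bigr\rceil\leq S. \]
Every nonzero minor of $A$ has absolute value at most $2^\sigma$, hence
valuation at most $\sigma$. Define
\[ \Lambda:=A\Z_p^{n+1},\qquad W:=A\Q_p^{n+1},\qquad
Y:=\bigl\{(c_ix^{\ha_i})_{i=1}^m : x\in(\Q_p^*)^{n+1}\bigr\}. \]
The space $W$ has codimension $k(f)-1$ in $\Q_p^m$. We call the elements of $Y$
{\em term vectors}, and write $\Sigma y:=\sum_iy_i$. Since $Y$ is stable under
nonzero scalars, $f$ has a toric root iff $\Sigma y=0$ for some primitive
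$y\in Y$. For $y\in Y\cap\Z_p^m$ let
\[ e(y):=\ord\Bigl(\sum_iy_i\ha_i\Bigr)
=\min_{u\in\Lambda}\ord\langle y,u\rangle . \]
This measures how nearly $f$ and its logarithmic derivatives all vanish. Note
that $e(y)\leq\ord\Sigma y$. Products and exponentials of vectors are taken
coordinatewise.

\begin{lemma}\label{lem:basic}\mbox{}\\
{\rm(a)} If $I$ is independent and $t\in\Z_p^I$, then some $u\in\Lambda$ has
$u|_I=p^\sigma t$.\\
{\rm(b)} $p^\sigma(W\cap\Z_p^m)\subseteq\Lambda$.\\
{\rm(c)} If $y\in Y$ and $u\in\Lambda$, then $y\exp(p^2u)\in Y$.\\
{\rm(d)} If $y\in Y\cap\Z_p^m$ and $\ord\Sigma y>2e(y)+4$, then $f$ has a toric
root.
\end{lemma}
\pf Part (a) is Cramer's rule. Part (b) follows by taking $I$ maximal, since an
element of $W$ is then determined by its restriction to $I$. For (c), write
$u=Aw$ and replace $x$ by $x\exp(p^2w)$. For (d), choose $u\in\Lambda$ with
$\ord\langle y,u\rangle=e(y)$, and apply Hensel's Lemma to
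$\sum_iy_i\exp(p^2tu_i)$ at $t=0$.\qed

All our criteria will ask for an integral term vector with suitable residue
modulo some $p^\ell$. Such residues are easy to certify.

\begin{lemma}\label{lem:cert}
The statement that a vector in $(\Z/p^\ell\Z)^m$ is the residue of an element
of $Y\cap\Z_p^m$ has a certificate checkable in time $(S+\ell\log p)^{O(1)}$.
\end{lemma}
\pf Write $x=p^v\xi$ with $v\in\Z^{n+1}$ and $\xi$ a vector of units. If $c_i'$
is the prime-to-$p$ part of $c_i$, then
\begin{equation}\label{eq:y}
y_i=p^{\omega_i(v)}c_i'\xi^{\ha_i},\qquad
\omega_i(v):=\ord c_i+\langle\ha_i,v\rangle.
\end{equation}
When all $\omega_i(v)\geq0$, call $(\min\{\omega_i(v),\ell\})_i$ the
{\em profile} of $v$. The residue of $y$ depends only on the profile and on
$\xi$ modulo $p^\ell$. The vectors $v$ with a given profile are the integer
solutions of a linear system of equations and inequalities. If there is one,
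there is one of bit length $(S+\log\ell)^{O(1)}$ \cite[Sec.~17.1]{sch}. The
certificate is such a $v$ together with $\xi$ modulo $p^\ell$. It is checked by
modular exponentiation.\qed

\section{Forms in Many Variables: Proving Assertion (3)}\label{sec:spread}
We first describe the small values of a series near a non-degenerate critical
point.

\begin{lemma}\label{lem:morse}
Suppose $\phi\in\Z_p\langle t_1,\ldots,t_r\rangle$ has no terms of degree less
than $2$. Let $Q$ be its quadratic part, and suppose the Hessian matrix $M$ of
$Q$ has $\ord\det M\leq e$. Then:\\
{\rm(a)} If $\ord t\geq2e+3$, then $\phi(t)\in Q(\Q_p^r)$.\\
{\rm(b)} Every $z\in Q(\Q_p^r)$ with $\ord z\geq6e+3$ lies in $\phi(\Z_p^r)$.
\end{lemma}
\pf For primitive $v$, the gradient $\nabla Q(v)=Mv$ has valuation at most $e$.
Hence, if $Q$ has no non-trivial zero, Hensel's Lemma gives $\ord Q(v)\leq2e$
for all primitive $v$.

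(a) By Theorem \ref{thm:forms} we may assume $Q$ has no non-trivial zero, and
$t=p^hv$ with $v$ primitive. Then $p^{-2h}\phi(t)\equiv Q(v)$ modulo $p^h$. So
$\phi(t)/Q(t)$ lies in $1+p^3\Z_p$ and is a square.

(b) Assume $z\neq0$. If $Q$ has a primitive zero $v$, take $h:=2e+1$. Otherwise
write $z=p^{2h}Q(v)$ with $v$ primitive, which forces $h>2e$. In both cases
$\psi(t):=p^{-2h}(\phi(p^ht)-z)$ lies in $\Z_p\langle t\rangle$, with
$\psi(v)\equiv0$ and $\nabla\psi(v)\equiv Mv$ modulo $p^h$. Hensel's Lemma
gives a zero of $\psi$.\qed

The next lemma is a version, for mixed degrees, of the bound in \cite{wooley}.
We recall the argument to have the exact statement we need.

\begin{lemma}\label{lem:brauer}
Any $r$ forms over $\Q_p$, of degrees between $1$ and $D$, in more than
$(2D^2r)^{2^{D-1}}$ variables have a common non-trivial zero.
\end{lemma}
\pf Put $\delta:=D^2$. For $d\leq D$, let $V(r_d,\ldots,r_1)$ be the least $V$
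such that every system with $r_i$ forms of degree $i$, in more than $V$
variables, has a non-trivial zero.

Single out a form $F$ of degree $d\geq2$. We choose linearly independent
$v_0,\ldots,v_\delta$ in succession, so that on their span $F$ is diagonal and
the other forms vanish. To choose the next vector $v$, in a complement of the
span of the previous ones, expand each form $G$ of the system as
$G(v+\sum\tau_av_a)=\sum_\alpha\tau^\alpha G_\alpha(v)$. Impose $G_\alpha(v)=0$
whenever $|\alpha|<\deg G$, omitting only the equation $F(v)=0$. Once the
vectors are found, Theorem \ref{thm:forms}(b) solves the original system. Thus
\[ V(r_d,\ldots,r_1)\leq\delta+V(r_d-1,r'_{d-1},\ldots,r'_1), \]
where $r'_l$ is the coefficient of $z^{d-l}$ in
$(1-z)^{-\delta}\sum_ir_iz^{d-i}$.

Suppose $r_i\leq R^{d+1-i}$ for all $i$, and apply this step $r_d$ times. The
coefficient of $z^j$ in $(1-z)^{-\delta R}$ is at most $(\delta R)^j$. So the
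final number of forms of degree $l<d$ is at most
\[ \sum_{i=l}^dR^{d+1-i}(\delta R)^{i-l}\leq(2\delta R^2)^{d-l}. \]
Hence $\beta(d,R):=V(R,R^2,\ldots,R^d)$ satisfies
$\beta(d,R)\leq\delta R+\beta(d-1,2\delta R^2)$ and $\beta(1,R)=R$. With
$X:=2\delta r$ we get
$\beta(D,r)\leq\frac12(X+X^2+X^4+\cdots+X^{2^{D-1}})\leq X^{2^{D-1}}$.\qed

We can now show that nearly singular points of spread polynomials force roots.

\begin{prop}\label{prop:spread}
Suppose $f$ is spread and some primitive $y\in Y$ has
$e(y)\geq E_0:=14m^2(\sigma+1)$. Then $f$ has a toric root.
\end{prop}
\pf Let $T:=\{i:\ord y_i\leq\sigma\}$, and let $y_{i_0}$ be a unit. If $T$ were
independent, a vector $u\in\Lambda$ with $u|_T=p^\sigma\epsilon_{i_0}$ would
give $e(y)\leq\sigma$. So $T$ is dependent. Thus $g:=g(f)$ is finite,
$k:=k(f)\geq2$, and $\#T>g$.

\medskip\noindent{\bf Case (a): $g\geq k+3$.}
Choose $B\subset T$ with $\#B=g$, so that $B$ is independent. The vectors of
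$W$ supported in $B$ form a space $U$ of dimension at least $g-(k-1)\geq4$. Put
$[u,u']:=\sum_iy_iu_iu_i'$ and $E:=3\sigma+1$. We construct
$v_1,\ldots,v_4\in\Lambda$, pairwise orthogonal for $[\cdot,\cdot]$, with
$\ord[v_a,v_a]\leq aE$.

Suppose $v_1,\ldots,v_l$ are chosen, where $0\leq l\leq3$. Take a primitive
$u^0\in U$ orthogonal to them, with a unit entry $u^0_i$, and put
$u:=p^\sigma u^0\in\Lambda$. Take $u'\in\Lambda$ with
$u'|_B=p^\sigma\epsilon_i$. Then $[u,u']=p^{2\sigma}y_iu^0_i$ has valuation at
most $3\sigma$. The vector
\[ u'':=p^{lE}\Bigl(u'-\sum_{a\leq l}\frac{[u',v_a]}{[v_a,v_a]}v_a\Bigr) \]
lies in $\Lambda$, is orthogonal to $v_1,\ldots,v_l$, and satisfies
$\ord(2[u,u''])\leq(l+1)E$. So one of $u$, $u''$, $u+u''$ can serve as
$v_{l+1}$.

Now let
\[ \phi(t):=\Sigma\Bigl(y\exp\bigl(p^2\textstyle\sum_at_av_a\bigr)\Bigr)
\in\Z_p\langle t_1,\ldots,t_4\rangle. \]
Its value and gradient at $0$ have valuation at least $E_0$. Its Hessian at $0$
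is diagonal with entries $p^4[v_a,v_a]$, so the determinant has valuation
$e\leq48\sigma+32$. Since $m\geq6$, we have $E_0\geq7e+3$.

Hensel's Lemma, applied to $\nabla\phi$, gives a critical point $t^*$ with
$\ord t^*\geq E_0-e\geq6e+3$. The Hessian determinant at $t^*$ still has
valuation $e$, and $\ord\phi(t^*)\geq6e+3$. A non-degenerate quadratic form in
$4$ variables takes every value. So Lemma \ref{lem:morse}(b), applied to
$\phi(t^*+t)-\phi(t^*)$ and $z=-\phi(t^*)$, gives a zero of $\phi$. By Lemma
\ref{lem:basic}(c), $f$ has a toric root.

\medskip\noindent{\bf Case (b): $g<k+3$ and $m\leq gL/8$, where
$L:=\log_2\log_2g$.}
Since $m>g$ we have $L>8$, so $g>2^{256}$. Also $k\leq m-g+1$, so $m>2g-4$, and
hence $L>15$. Put
\[ j:=\lfloor(L-1)/3\rfloor,\qquad s:=2^{8^j}. \]
Then $4\leq j\leq m$, $j\geq L/4$, and $s\leq\sqrt g\leq g/2$. In particular
$m\leq j(g-s)$.

Choose $I\subset T$ with $\#I=s$, and split the remaining indices into blocks
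$T_1,\ldots,T_j$ of size at most $g-s$. Each $I\cup T_r$ is independent. So
there are $\Z_p$-linear maps $u^r:\Z_p^I\to\Lambda$ with
\[ u^r(t)|_I=p^\sigma t,\qquad u^r(t)|_{T_r}=0\qquad(1\leq r\leq j). \]
Consider the following forms in $t$:
\begin{equation}\label{eq:forms}
\sum_{i=1}^my_i\prod_{r=1}^{j-1}\bigl(u^r(t)_i\bigr)^{\alpha_r},\qquad
1\leq|\alpha|\leq2j-2.
\end{equation}
There are at most $\binom{3j-3}{j-1}\leq8^{j-1}$ of them, and
$\bigl(2(2j-2)^28^{j-1}\bigr)^{2^{2j-3}}\leq2^{5j4^j/8}<s$. By Lemma
\ref{lem:brauer} they have a common primitive zero $t$.

Let $t_{i_1}$ be a unit and put $v:=u^j(\epsilon_{i_1})$. The product
$v\,u^1(t)\cdots u^{j-1}(t)$ vanishes on every block and on
$I\setminus\{i_1\}$. Hence
\[ \ord\sum_iy_iv_i\prod_{r<j}u^r(t)_i
=\ord\bigl(p^{j\sigma}y_{i_1}t_{i_1}^{j-1}\bigr)\leq(j+1)\sigma. \]
We have the polarization identity
$(j-1)!\,z_1\cdots z_{j-1}=\sum_R\pm(\sum_{r\in R}z_r)^{j-1}$, with $R$ running
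over subsets of $\{1,\ldots,j-1\}$. So some $u=\sum_{r\in R}u^r(t)\in\Lambda$
satisfies
\[ \ord\sum_i\frac{y_iv_iu_i^{j-1}}{(j-1)!}\leq(j+1)\sigma. \]
Since the forms (\ref{eq:forms}) vanish at $t$, we also have
\begin{equation}\label{eq:null}
\sum_iy_iu_i^l=0\qquad(1\leq l\leq2j-2).
\end{equation}

We now move $y$ in the direction $u$. Write
$G(z):=\sum_iy_iv_i\exp(p^2zu_i)=\sum_lG_lz^l$. All $G_l$ lie in $\Z_p$, and
$\ord G_{j-1}\leq E:=2j(\sigma+1)$. The function
$h\mapsto\min_{l<j}(\ord G_l+lh)$ has at most $j-1$ break points. So this
minimum is attained only once for some integer $h\in[2E+5,\,2E+4+j]$. It is at
most $E+(j-1)h<jh$, and therefore $\ord G(p^h)\leq E+(j-1)h$.

Put $y':=y\exp(p^{h+2}u)\in Y$. Since $\langle y',v\rangle=G(p^h)$, we have
$e(y')\leq E+(j-1)h$. By (\ref{eq:null}), $\Sigma y'\equiv\Sigma y$ modulo
$p^{(2j-1)h}$. Also $(2j-1)h\leq14j^2(\sigma+1)\leq E_0\leq\ord\Sigma y$. So
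\[ \ord\Sigma y'\geq(2j-1)h>2e(y')+4, \]
and Lemma \ref{lem:basic}(d) gives a toric root.\qed

\subsection{The Proof of Assertion (3)}\label{sub:three}
{\bf Membership in $\np$:} We claim that a spread $f$ has a toric root iff
\begin{equation}\label{eq:test3}
\text{some primitive $y\in Y$ has $\ord\Sigma y\geq2E_0+4$.}
\end{equation}
Necessity is clear. For sufficiency, use Lemma \ref{lem:basic}(d) if
$e(y)<E_0$, and Proposition \ref{prop:spread} otherwise. Since $E_0=O(S^3)$
independently of $p$, Lemma \ref{lem:cert} certifies (\ref{eq:test3}) in time
$(S+\log p)^{O(1)}$.

\medskip\noindent
{\bf Hardness:} Hardness for $(n+1)$-nomials appears in the journal version of
\cite{airr}. We give a short reduction that also serves for Assertion (1). Fix
$p$, and take a Subset Sum instance with positive weights $w_1,\ldots,w_n$,
$n\geq4$, and target $0<w_0<\sum_{i\geq1}w_i$. Let $\ell$ be least with
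$p^\ell>\sum_{i\geq1}w_i$, let $D:=(p-1)p^\ell$, and set
\[ f:=-w_0+\sum_{i=1}^nw_ix_i^{(n+1)D}+p^\ell(x_1\cdots x_n)^D. \]
The support consists of the vertices and barycenter of a simplex, so
$f\in\cF^*_{n,n+2}\cap\cS$.

A subset with sum $w_0$ is proper, so its indicator vector is a root of $f$.
Conversely, a root gives a primitive zero $(x_0,\ldots,x_n)$ of the
homogenization of $f$. Modulo $p^\ell$ we have $x_i^{(n+1)D}\equiv\chi_i$, where
$\chi_i=1$ if $x_i$ is a unit and $\chi_i=0$ otherwise. So
$\sum_{i\geq1}w_i\chi_i\equiv w_0\chi_0$ modulo $p^\ell$, and this is an
equality by the choice of $\ell$. The $\chi_i$ are not all $0$, so $\chi_0=1$
and the instance is solvable.\qed

\section{Small Circuits, $p$-adic Logarithms, and Assertion (1)}
\label{sec:circ}
Suppose $k(f)=2$. There is then a relation $\sum_ib_i\ha_i=0$ with coprime
integers $b_i$, unique up to sign. We have $\sum b_i=0$ and $W=b^\perp$, and
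$|b_i|\leq2^\sigma$ by Cramer's rule. Let $C:=\{i:b_i\neq0\}$ be the
{\em circuit}, and let $R$ be its complement. Since $g(f)=\#C-1$, $f$ is spread
when $\#C\geq6$. So in this section we assume $3\leq\#C\leq5$. We number the
terms so that $1,2\in C$ and $p\nmid b_1$.

Let $\ell:=C_0\,p\,S^{12}$, where $C_0\geq50$ is an integer exceeding the
constants $C_r$, $r\leq10$, of Theorem \ref{thm:yu}. Call $y\in\Q_p^m$
{\em near $b$} if $y_i\in b_i(1+p^\ell\Z_p)$ for all $i\in C$.

\begin{lemma}\label{lem:snap}
Suppose $y\in Y$ is near $b$. Define $u_i:=\log(y_i/b_i)$ for $i\in C$ and
$u_i:=0$ for $i\in R$. Then $u\in W$. Moreover, replacing $y_i$ by $b_i$ for all
$i\in C$ gives another element of $Y$.
\end{lemma}
\pf Every term vector satisfies $\prod_{i\in C}(y_i/c_i)^{b_i}=1$. Hence
\[ \Gamma:=\prod_{i\in C}(b_i/c_i)^{b_i}=\prod_{i\in C}(b_i/y_i)^{b_i}
\equiv1\pmod{p^\ell}. \]
Theorem \ref{thm:yu} forces $\Gamma=1$, and taking logarithms gives
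$\sum b_iu_i=0$. Since $\ord u\geq\ell\geq\sigma+2$, parts (b) and (c) of Lemma
\ref{lem:basic} show that $y\exp(-u)\in Y$.\qed

Consider the form $Q(u):=\frac12\sum_ib_iu_i^2$ on the vectors of $W$ supported
in $C$. Such a $u$ lies in the radical of $Q$ iff $(b_iu_i)_i$ is proportional
to $b$, that is, iff $u$ is constant on $C$. So $Q$ is non-degenerate on the
subspace $U$ where $u_1=0$. A basis of $U$ is given by
$v_a:=b_2\epsilon_a-b_a\epsilon_2$ for $a\in C\setminus\{1,2\}$. Put
\[ \cV:=Q(U),\qquad
\phi(t):=\Sigma\Bigl(b\exp\bigl(p^{\sigma+2}\textstyle\sum_at_av_a\bigr)\Bigr).
\]
The set $\cV$ contains $0$ and is stable under multiplication by squares. The
series $\phi$ has no terms of degree less than $2$, and its quadratic part has
value set $\cV$. Its Hessian at $0$ is $p^{2\sigma+4}$ times a non-singular
integer matrix of order at most $3$, with entries bounded by $2^{3\sigma+1}$.
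As $S\geq6$, Lemma \ref{lem:morse} applies to $\phi$ with $e=18S$.

Finally, let $Y'$ be the set of term vectors of
\[ \sum_{i\in C}c_ix^{a_i}+x_{n+1}^2\sum_{i\in R}c_ix^{a_i}. \]
Its elements arise from those of $Y$ by multiplying all coordinates in $R$ by a
common nonzero square. The second condition below accounts for Example
\ref{ex:pyr}.

\begin{prop}\label{prop:circ}
Let $E_1:=\ell+2\sigma$. Then $f$ has a toric root iff one of the following
holds.
\begin{enumerate}
\item[{\rm(I)}] Some primitive $y\in Y$ has $e(y)<E_1$ and
$\ord\Sigma y\geq2E_1+4$.
\item[{\rm(II)}] Some $y\in Y'\cap\Z_p^m$ is near $b$, has
$\min_{i\in R}\ord y_i\leq1$ if $R\neq\emptyset$, and satisfies
\[ -\sum_{i\in R}y_i\in\cV\cup p^{\sigma+3}\Z_p. \]
\end{enumerate}
\end{prop}
\pf ($\Longrightarrow$) Let $y\in Y$ be primitive with $\Sigma y=0$. If
$e(y)<E_1$ then (I) holds, so assume $e(y)\geq E_1$. The lattice $\Lambda$
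contains $p^\sigma(b_1\epsilon_i-b_i\epsilon_1)$ for every $i$. Hence
$y\equiv\beta b$ modulo $p^{\ell+\sigma}$, where $\beta:=y_1/b_1$. Since $y$ is
primitive, $\beta$ is a unit. After dividing by $\beta$, the vector $y$ is near
$b$ and $y_1=b_1$.

The vector $u$ of Lemma \ref{lem:snap} then lies in $U$. Write
$u=p^{\sigma+2}\sum t_av_a$, so that $\ord t\geq\ell-2\sigma-2\geq36S+3$. Lemma
\ref{lem:morse}(a) gives
\[ -\sum_{i\in R}y_i=\sum_{i\in C}y_i=\phi(t)\in\cV. \]
Multiplying the coordinates in $R$ by a suitable even power of $p$ yields (II).

($\Longleftarrow$) Condition (I) suffices by Lemma \ref{lem:basic}(d). Assume
(II). Remove the square factor and apply Lemma \ref{lem:snap}. We get $y\in Y$
with $y|_C=b|_C$ such that $z:=-\sum_{i\in R}y_i=-\Sigma y$ either lies in
$\cV$ or satisfies $\ord(z/y_i)\geq\sigma+2$ for some $i\in R$.

In the latter case, $\log(1+z/y_i)\epsilon_i\in p^2\Lambda$. So replacing $y_i$
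by $y_i+z$ gives a term vector with sum $0$.

Now suppose $z\in\cV$. The indicator vector $\mathbf 1_R$ lies in $W$ and is
rational. So $\Delta\mathbf 1_R=Aw$ for some integer $\Delta>0$ and some
$w\in\Z^{n+1}$. Replacing $x$ by $p^{2hw}x$ fixes $y|_C$ and multiplies $z$ by
the square $p^{2h\Delta}$. We may therefore assume that $\ord z$ is as large as
we like. Lemma \ref{lem:morse}(b) then gives an integral $t$ with $\phi(t)=z$,
and $y\exp(p^{\sigma+2}\sum t_av_a)$ is a term vector with sum $0$.\qed

\subsection{The Proof of Assertion (1)}
Hardness was shown in Section \ref{sub:three}. Let $k(f)\leq2$. We can compute
$k(f)$, and $b$ when $k(f)=2$, by linear algebra. If $f$ is spread we use
Assertion (3). Otherwise we use Proposition \ref{prop:circ}.

The set $(\cV\cap\Z_p)\cup p^{\sigma+3}\Z_p$ is the union of
$p^{\sigma+3}\Z_p$ and some of the classes $rp^h+p^{h+3}\Z_p$, where $p\nmid r$
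and $0\leq h\leq\sigma+2$. Theorem \ref{thm:forms}(a) tells us in polynomial
time whether a given class occurs. So (I) and (II) can be checked from the
residue of $y$ modulo $p^{2E_1+4}$. Since $E_1=O(pS^{12})$, Lemma
\ref{lem:cert} finishes the proof.\qed

\section{Nearly Singular Polynomials and Assertion (2)}\label{sec:gen}
Let $\cE$ consist of the pairs $(f,p)$ for which some nonzero restriction of
$f$ has a primitive term vector $y$ with $e(y)\geq3mS$. Here $m$ and $S$ are
those of $f$. For $(f,p)\notin\cE$, Lemma \ref{lem:basic}(d) shows that a
nonzero restriction has a toric root iff
\begin{equation}\label{eq:test2}
\text{it has a primitive term vector $y$ with $\ord\Sigma y\geq6mS+4$.}
\end{equation}
Lemma \ref{lem:cert} thus gives membership in $\np$. The following count will
bound the density of $\cE$.

\begin{lemma}\label{lem:count}
Fix a support and a prime power $q=p^\kappa\leq H$ with $\kappa\geq1$, and put
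$G:=\kappa+\sigma$. Choose $c$ uniformly from $\{\pm1,\ldots,\pm H\}^m$. The
probability that some primitive $y\in Y$ has $e(y)\geq mG$ is at most
\[ (2m+2)^{n+1}(2mG+2\log_2H+1)^n/q. \]
\end{lemma}
\pf Suppose $y=(c_ix^{\ha_i})_i$ is such a vector. At most $m-1$ of its entries
have positive valuation. So there is a $\tau\in\{0,G,\ldots,(m-1)G\}$ such that
no $\ord y_i$ lies in $(\tau,\tau+G]$. Let $J:=\{i:\ord y_i\leq\tau\}$.

By Nakayama's Lemma, there is a $B\subseteq J$ such that the vectors
$y_j\ha_j$, $j\in B$, form a basis of the $\Z_p$-module generated by the
$y_i\ha_i$, $i\in J$. Let $\bar B\supseteq J$ be the set of $i$ for which we
can write $\ha_i=\sum_{j\in B}\gamma_{ij}\ha_j$ with $\gamma_{ij}\in\Q$. Then
$\gamma_{ij}y_i\in y_j\Z_p$ for all $i\in\bar B$ and $j\in B$. For $i\in J$
this is the choice of $B$. For $i\notin J$ it follows from
$\ord\gamma_{ij}\geq-\sigma$ and $\ord y_i>\tau+G$.

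For $j\in B$, take $u\in\Lambda$ with $u|_B=p^\sigma\epsilon_j$, so that
$u_i=p^\sigma\gamma_{ij}$ on $\bar B$. Both $\langle y,u\rangle$ and the $y_i$
with $i\notin\bar B$ vanish modulo $p^{\tau+G}$. Hence
$\sum_{i\in\bar B}\gamma_{ij}y_i\in p^{\tau+\kappa}\Z_p\subseteq qy_j\Z_p$.
Dividing by $x^{\ha_j}$, we obtain
\begin{equation}\label{eq:horn}
c_j+\sum_{i\in\bar B\setminus B}\gamma_{ij}c_ix^{a_i-a_j}\in qc_j\Z_p
\qquad(j\in B),
\end{equation}
and every summand lies in $c_j\Z_p$.

Fix $B$ and let $\rho:=\#B\leq n+1$. Let $M$ be the lattice of integer vectors
in the rational span of the differences $a_j-a_{j'}$, for $j,j'\in B$. It has
rank $\rho-1$ and contains all the exponents in (\ref{eq:horn}). Define the
{\em type} of $x$ to be the homomorphism $M\to\Q_p^*/(1+q\Z_p)$ sending $a$ to
$x^a$. The type is determined by two pieces of data:
\begin{itemize}
\item the $\rho-1$ integers $\ord x^{a_j-a_{j_0}}$, for a fixed $j_0\in B$,
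each of absolute value at most $mG+\log_2H$;
\item the unit parts modulo $q$ of $x^a$, for $a$ in a basis of $M$.
\end{itemize}
So at most $\bigl(q(2mG+2\log_2H+1)\bigr)^{\rho-1}$ types can occur.

Fix the type and the $c_i$ with $i\notin B$. Since each summand of
(\ref{eq:horn}) lies in $c_j\Z_p$, that relation remains true when $x$ is
replaced by a fixed representative of its type. It then confines each $c_j$,
$j\in B$, to at most one coset of $1+q\Z_p$. The integers in such a coset are
congruent modulo $q$, so at most $2H/q+1\leq4H/q$ of them lie in $[-H,H]$. The
probability of all $\rho$ conditions is thus at most $(2/q)^\rho$. Summing over
the types, and over the at most $(m+1)^{n+1}$ sets $B$, gives the bound.\qed

\subsection{The Proof of Assertion (2)}
Only the density estimate remains. Let $q=p^\kappa$ be the largest power of $p$
not exceeding $H$. Then $q^2\geq pq>H$. With probability at least $1-H^{-1/2}$
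we have $|c_1|\geq\sqrt H$. In that case $\kappa\leq2S$, so
$\kappa+\sigma\leq3S$. If moreover $(f,p)\in\cE$, then the event of Lemma
\ref{lem:count} occurs for one of the at most $2^n$ restrictions of $f$. Since
$\kappa+\sigma\leq\log_2H+m\log_2(1+nd)+1$, the stated bound follows.\qed

\section{Analytic Arcs and Polynomial Time: Proving Assertion (4)}
\label{sec:arcs}
For fixed $n$ we will find our certificates instead of guessing them. The
valuations are found by integer programming, and the unit parts by the
following lemma.

\begin{lemma}\label{lem:cong}
Fix $N$. Let $F_1,\ldots,F_r\in\Z[z_1,\ldots,z_N]$ have degree less than $\ell$
and coefficients in $[0,p^\ell)$. Whether they have a common zero modulo
$p^\ell$ can be decided in deterministic time $(p+\ell+r)^{O_N(1)}$.
\end{lemma}
\pf Let $Z\subseteq\Z_p^N$ be the set where all $F_i$ vanish modulo $p^\ell$.
We compute, in the stated time, a set $T$ of integers such that $Z$, if
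non-empty, has a point with first coordinate in $T$. Substituting each element
of $T$ for $z_1$ and using induction on $N$ then proves the lemma.

Let $P_N$ be the product of the nonzero $F_i$. For $j=N,\ldots,2$, let
$R_j\in\Z[z_1,\ldots,z_j]$ be the square-free part of $z_jP_j$, and let
$P_{j-1}$ be the $z_j$-resultant of $R_j$ and $\partial R_j/\partial z_j$.
These polynomials are nonzero. Since $N$ is fixed, they can be computed in
polynomial time, and their degrees are bounded by some $D\geq2$ with
$D=(\ell+r)^{O_N(1)}$. Let $a$ be the least integer with $p^a>pD$. Call a disc
$\zeta_1+p^h\Z_p\subseteq\Z_p$ {\em clear} if $P_1(\zeta_1+p^ht)$ has no zero
in $\cO$.

\medskip\noindent
{\bf Claim:} {\em Suppose $\zeta\in\Z_p^N$ is not a zero of any $R_j$, and
$\zeta_1+p^h\Z_p$ is clear. Then for each $j\leq N$ there is a
$\gamma\in\Z_p[t]^j$ such that $\gamma(0)=(\zeta_1,\ldots,\zeta_j)$,
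$\gamma_1(t)=\zeta_1+p^{h+2a(j-1)}t$, and $P_j(\gamma(t))$ has no zero in
$\cO$.}

\medskip
The case $j=1$ is the hypothesis. Given $\gamma$ for some $j<N$, put
$F(t,w):=R_{j+1}(\gamma(t),w)$. The leading coefficient of $R_{j+1}$ in
$z_{j+1}$ divides $P_j$. So for every $t\in\cO$, the polynomial $F(t,\cdot)$
has full degree and simple roots. Hence
\[ F(t,w)=\lambda(t)\prod_i(w-\theta_i(t)), \]
where $\lambda$ has no zero in $\cO$ and $\theta_i\in\overline{\Q}_p[[t]]$. By
Theorem \ref{thm:dr}, the $\theta_i$ converge for $|t|_p\leq p^{-a}$. Their
pairwise differences have no zeros there. Therefore, for $|t|_p\leq p^{-2a}$,
\begin{equation}\label{eq:diff}
|(\theta_i-\theta_l)(t)-(\theta_i-\theta_l)(0)|_p
\leq p^{-a}|\theta_i(0)-\theta_l(0)|_p.
\end{equation}
Let $I$ be the set of $i$ minimizing $|\zeta_{j+1}-\theta_i(0)|_p$, and put
\[ \eta(t):=\zeta_{j+1}+\frac1{\#I}\sum_{i\in I}
\bigl(\theta_i(t)-\theta_i(0)\bigr). \]
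The absolute Galois group of $\Q_p$ permutes the $\theta_i$ with $i\in I$, so
$\eta\in\Q_p[[t]]$. For $i\in I$ and any $l$ we have
$|\theta_i(0)-\theta_l(0)|_p\leq|\zeta_{j+1}-\theta_l(0)|_p$, and the right
side is nonzero. Also $|1/\#I|_p\leq D<p^a$. Averaging (\ref{eq:diff}) over $I$
thus gives
\[ |\eta(t)-\theta_l(t)|_p=|\zeta_{j+1}-\theta_l(0)|_p\neq0
\qquad\text{for all $l$ and all $|t|_p\leq p^{-2a}$.} \]
One of the $\theta_l$ is $0$, because $z_{j+1}$ divides $R_{j+1}$. So
$\eta(p^{2a}t)\in\Z_p\langle t\rangle$. Moreover
$R_{j+1}(\gamma(p^{2a}t),\eta(p^{2a}t))$ has no zero in $\cO$. This says that
its constant term dominates, so it stays true when $\eta(p^{2a}t)$ is replaced
by a long enough truncation. Every zero of $P_{j+1}$ is a zero of $R_{j+1}$,
and the Claim follows.

\medskip
We now construct $T$. Start with $\Z_p$, and split each disc $\zeta_1+p^h\Z_p$
with $h<\ell$ that is not clear into $p$ subdiscs. Clearness can be read from
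the coefficients of $P_1(\zeta_1+p^ht)$. At most $D$ discs of each level $h$
are not clear, so we end with at most $1+pD\ell$ discs. Put $c:=2a(N-1)$. For
each final disc, of level $h$, put into $T$ the least non-negative
representative of each of its classes modulo $p^{\min\{h+c,\ell\}}$. Then
$\#T\leq(1+pD\ell)(p^2D)^{2N}$.

Suppose $Z\neq\emptyset$. Since $Z$ is open, it contains a $\zeta$ that is not
a zero of any $R_j$. Let $h$ be the level of the final disc containing
$\zeta_1$. If $h+c\geq\ell$, we can replace $\zeta_1$ by its representative in
$T$. Otherwise the disc is clear, and we take $\gamma$ from the Claim with
$j=N$. Each nonzero $F_i$ divides $P_N$, so $F_i(\gamma(t))$ has constant norm
on $\cO$. Hence $\gamma(\Z_p)\subseteq Z$. Finally,
$\gamma_1(\Z_p)=\zeta_1+p^{h+c}\Z_p$ meets $T$.\qed

\subsection{The Proof of Assertion (4)}
Fix $n$. Call a {\em test} a list of congruences
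$\lambda(y)\equiv r\pmod{p^h}$, where each $\lambda$ is an integer linear form.
We must decide the criteria (\ref{eq:test3}) and (\ref{eq:test2}), and the
criteria (I) and (II) of Proposition \ref{prop:circ}.

An upper bound on the valuation of a linear form is a disjunction of
congruences: list the possible valuations and leading digits. The set occurring
in (II) was written as a union of at most $1+(\sigma+3)p^3$ classes in Section
\ref{sec:circ}. So each criterion asks whether some integral term vector, of a
polynomial in at most $n+1$ variables, passes one of $(p+S)^{O(1)}$ tests. Each
test has $O(m)$ congruences, with moduli dividing $p^{\ell'}$ for some
$\ell'=(p+S)^{O(1)}$.

Let $N\leq n+2$ be the number of coordinates of $v$ and $\xi$ in (\ref{eq:y}).
The profile of $v$ at precision $\ell'$ is constant on each face of the
arrangement of hyperplanes $\omega_i(v)=h$, where $1\leq i\leq m$ and
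$0\leq h\leq\ell'$. So there are $(m\ell')^{O(N)}$ profiles, and no more
prefixes of profiles of any given length. We list them one coordinate at a
time, using Lenstra's algorithm for integer programming in fixed dimension
\cite{lenstra} to discard prefixes that do not occur.

For each profile and each $\xi^0\in\{1,\ldots,p-1\}^N$, substitute
$\xi_j=\xi^0_j(1+pz_j)$ in (\ref{eq:y}). By the binomial theorem, each $y_i$
becomes, modulo $p^{\ell'}$, a polynomial in $z\in\Z_p^N$ of degree less than
$\ell'$. Its coefficients can be computed in polynomial time, also when some
exponents are negative. Lemma \ref{lem:cong} now decides each test, in total
time $(p+S)^{O_n(1)}$.\qed

\end{document}
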